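\documentclass{article}
\usepackage{amsmath,amsfonts}

\title{Euler operators and the dimension of certain\\ spaces of lattice diagram determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newenvironment{proof}{\noindent{\it Proof.}}{\hfill$\Box$\medskip}

\def\N{{\mathbb N}}
\def\Q{{\mathbb Q}}
\def\D{{\mathcal D}}
\def\T{{\mathcal T}}
\def\K{{\mathcal K}}
\def\M{{\mathcal M}}
\def\Ld{{\mathcal L}_\partial}

\begin{document}

\maketitle

\begin{abstract}
Remove $k$ cells from a Ferrers diagram with $n+k$ cells, in all possible ways inside a shadow of $s$ cells. Aval proved that the partial derivatives of the resulting lattice diagram determinants span a space of dimension at most $\binom sk n!$. We give a short proof of this theorem from first principles. In the variables $1+x_r$, $1+y_r$ the determinants involve only $\binom sk n!$ monomials, and such a count always bounds the number of independent derivatives of homogeneous polynomials. The Garsia--Haiman bound $n!$, on which the original proof rests, comes out as the case $k=0$. We also apply the method to the subspace of elements of $Y$-degree $0$ and recover its explicit basis.
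\end{abstract}

\section{Introduction}

\begin{definition}
The elements $(p,q)$ of $\N\times\N$ are called {\sl cells}; $p$ is the row, counted upwards, and $q$ is the column. A finite set of cells is a {\sl lattice diagram}. We write $(a,b)\le(p,q)$ when $a\le p$ and $b\le q$. A {\sl Ferrers diagram} is a lattice diagram which is closed downwards for this order. We identify it with the partition formed by its row lengths.
\end{definition}

Let $X=(x_1,\dots,x_n)$ and $Y=(y_1,\dots,y_n)$. A diagram $L$ with $n$ cells has the determinant
\begin{equation}
\Delta_L=\det\big(x_r^{\,p}y_r^{\,q}\big)_{1\le r\le n,\ (p,q)\in L}\in\Q[X,Y].
\end{equation}
It is homogeneous in $X$ and in $Y$. Its sign depends on an ordering of the cells and will play no role. For a set $A$ of polynomials, $\Ld[A]$ denotes the span of their partial derivatives of all orders, order $0$ included. We put $M_L=\Ld[\Delta_L]$.

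For a partition $\mu$ of $n$, Garsia and Haiman \cite{gh} proved that $\dim M_\mu\le n!$, and Haiman \cite{haiman} proved that equality holds. F.~Bergeron, N.~Bergeron, Garsia, Haiman and Tesler \cite{lattice} extended the upper bound to Ferrers diagrams with one hole. Aval \cite{aval} introduced the following space in order to treat several holes.

\begin{definition}
Fix a partition $\mu$ of $n+k$ and a cell $(i,j)\in\mu$. The {\sl shadow} of $(i,j)$ is $S=\{c\in\mu:c\ge(i,j)\}$, and $s=\#S$. Let $\D$ be the set of the $\binom sk$ diagrams obtained from $\mu$ by removing $k$ distinct cells of $S$, called {\sl holes}. Then
\begin{equation}
M^k_{i,j}=\sum_{L\in\D}M_L .
\end{equation}
\end{definition}

The main theorem of \cite{aval} is the inequality $\dim M^k_{i,j}\le\binom sk n!$. The only proof known to us is the one in \cite{aval,aval2}, which follows the method of \cite{gh,lattice}. It replaces $M^k_{i,j}$ by its annihilator ideal and describes this ideal by means of $k$ extra pairs of variables. It then compares the ideal with the graded ideal of a finite set of points, whose codimension is known. The comparison relies on the theorem of Garsia and Haiman for $\mu$, which is quoted. For $k=0$ the bound also follows from the recent work of Khoroshkin and Makedonskyi \cite{km} on fusion products.

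Our proof consists of Proposition \ref{euler} and Lemma \ref{det}, and quotes no result. It needs no ideals, no duality, no extra variables and no separate treatment of $k=0$.

The tools of Proposition \ref{euler} are known in other subjects. Passing from a space of functions to its lowest homogeneous terms is the ``least space'' construction of de Boor and Ron \cite{br}. The operators $(a+z)\partial z$ were applied to translates of sparse polynomials by Forbes \cite{forbes}, and recently by Bl\"aser, Dutta, Dutta and Jindal \cite{bdj}. The tableaux that we count are those of \cite{aval}. What we add is the observation that they index the monomials of the translated determinants, and that this alone gives the theorem.

Section 2 bounds a space of derivatives by a number of monomials. Section 3 counts the monomials and completes the proof. Section 4, which is not needed for the main theorem, treats the case of one set of variables.

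\section{The Euler operators}

Let $Z=(z_1,\dots,z_m)$ be any alphabet, and let $\partial z_r$ denote differentiation with respect to $z_r$. For $\alpha\in\N^m$ we write $(1+Z)^\alpha=\prod_r(1+z_r)^{\alpha_r}$.

\begin{prop}\label{euler}
Let $E\subset\N^m$ be finite, and let $W$ be the span of the polynomials $(1+Z)^\alpha$, $\alpha\in E$. If $A\subseteq W$ is a set of homogeneous polynomials in $Z$, then $\dim\Ld[A]\le\#E$.
\end{prop}

\begin{proof}
The Euler operator $D_r=(1+z_r)\,\partial z_r$ multiplies $(1+Z)^\alpha$ by $\alpha_r$, so it maps $W$ into $W$. It is the sum of $\partial z_r$, which lowers degrees by one, and of $z_r\partial z_r$, which preserves them. Hence, for $P\in A$ of degree $d$,
\begin{equation}\label{lift}
D_{r_1}\cdots D_{r_l}P=\partial z_{r_1}\cdots\partial z_{r_l}P+(\text{terms of degree}>d-l).
\end{equation}
Thus every nonzero partial derivative of $P$ is the lowest homogeneous component of an element of $W$.

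Take linearly independent derivatives $P_1,\dots,P_N$ of elements of $A$, and let $G_t\in W$ have lowest component $P_t$. Then the $G_t$ are independent too. Indeed, suppose that $\sum c_tG_t=0$ is a nontrivial relation, and let $\delta$ be the least degree of a $P_t$ with $c_t\ne0$. The component of degree $\delta$ of the relation is a nontrivial relation among the $P_t$, which is impossible. Therefore $N\le\dim W\le\#E$.
\end{proof}

\section{The upper bound}

\subsection{Translating the determinants}

Put $\nu=\mu\setminus S$. This is a Ferrers diagram, and
\begin{equation}\label{between}
\D=\{L:\ \nu\subseteq L\subseteq\mu,\ \#L=n\}.
\end{equation}
Let $\T$ be the set of {\sl tableaux} $T=((p_1,q_1),\dots,(p_n,q_n))$ that list the cells of a diagram of $\D$ in some order, so that $\#\T=\binom sk n!$. With $u_r=1+x_r$ and $v_r=1+y_r$, we attach to $T$ the product
\begin{equation}
w_T=\prod_{r=1}^n u_r^{p_r}v_r^{q_r}.
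\end{equation}

\begin{lem}\label{det}
For every $L\in\D$, the determinant $\Delta_L$ is a linear combination of the $w_T$, $T\in\T$.
\end{lem}

\begin{proof}
For a cell $(a,b)$, let $C_{(a,b)}$ be the vector $(u_r^av_r^b)_{1\le r\le n}$. Since $x_r^py_r^q=(u_r-1)^p(v_r-1)^q$, the column of $\Delta_L$ indexed by a cell $c$ is a linear combination of the $C_{c'}$ with $c'\le c$. By multilinearity, $\Delta_L$ is a linear combination of determinants
$$\det\big(C_{f(c)}\big)_{c\in L},\qquad\text{where } f(c)\le c\ \text{ for all }c\in L.$$
Such a determinant vanishes unless $f$ is injective. As $\mu$ and $\nu$ are closed downwards, we have $f(L)\subseteq\mu$ and $f(\nu)\subseteq\nu$. For injective $f$ this forces $f(\nu)=\nu$, so $f(L)\in\D$ by (\ref{between}). The determinant is then a signed sum of the $w_T$, where $T$ runs over the orderings of $f(L)$.
\end{proof}

For example, take $\mu=(2,2)$, $(i,j)=(1,0)$ and $k=1$. The two determinants are
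\begin{align*}
\det(1,\,y_r,\,x_r)&=\det(1,\,v_r,\,u_r),\\
\det(1,\,y_r,\,x_ry_r)&=\det(1,\,v_r,\,u_rv_r)-\det(1,\,v_r,\,u_r),
\end{align*}
and together they involve $12=\binom21 3!$ monomials in the $u_r$ and $v_r$.

\subsection{Conclusion}

\begin{thm}[Aval]\label{ub}
For every partition $\mu$ of $n+k$ and every cell $(i,j)$ whose shadow in $\mu$ has $s$ cells,
\begin{equation}
\dim M^k_{i,j}\le\binom sk n!.
\end{equation}
\end{thm}

\begin{proof}
The $\Delta_L$, $L\in\D$, are homogeneous. By Lemma \ref{det} they lie in the span $W$ of the $\binom sk n!$ products $w_T$. Apply Proposition \ref{euler} with $Z=(X,Y)$.
\end{proof}

\begin{rem}\rm
The proof also shows that $M^k_{i,j}$ embeds in $\binom sk$ copies of the regular representation of ${\mathcal S}_n$, acting diagonally. Indeed the $w_T$ form a basis of $W$ which ${\mathcal S}_n$ permutes freely. Let $W_d$ consist of the elements of $W$ with no term of degree less than $d$. Taking the component of degree $d$ identifies $W_d/W_{d+1}$ with a module of forms which, by (\ref{lift}), contains the degree $d$ part of $M^k_{i,j}$. Finally $W\cong\bigoplus_dW_d/W_{d+1}$ by Maschke's theorem.

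In particular we recover the remark of \cite{aval} that equality in Theorem \ref{ub} makes $M^k_{i,j}$ a multiple of the regular representation. F.~Bergeron's conjecture that equality always holds (see \cite{aval}) is not addressed here.
\end{rem}

\begin{rem}\rm
Only (\ref{between}) was used. The theorem therefore holds, with the same proof, when $S$ is any skew diagram $\mu\setminus\nu$, and for diagrams in $\N^d$ with $d$ sets of variables.
\end{rem}

\section{Case of one set of variables}

For a space $M$ of polynomials, let $M(X)=M\cap\Q[X]$. The second result of \cite{aval} is a basis of $M^k_{i,j}(X)$, built from bases of the spaces $M_\lambda(X)$. Proposition \ref{euler} gives the required upper bound directly. For independence we follow the strategy of \cite{aval}, which uses the depths of the holes, and we prove the one case of its ``shift'' rule that is needed.

\subsection{Construction}

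As in \cite{aval}, we start from the classical fact \cite{bg,mono} that, for a partition $\lambda$ of $n$,
\begin{equation}\label{gp}
\dim M_\lambda(X)=n!/\lambda!,\qquad\text{where }\lambda!=\lambda_1!\,\lambda_2!\cdots.
\end{equation}
Choose a set $\M(\lambda)$ of monomials $R$ such that the $R(\partial)\Delta_\lambda$ form a basis of $M_\lambda(X)$.

Let $\K$ be the set of left-justified diagrams in $\D$. Their holes are the circled cells of the ``Right diagrams'' of \cite{aval}. For $K\in\K$, let $\lambda(K)$ be the partition obtained by sorting the rows of $K$. Call a position of $S$ {\sl covered} if its right neighbour lies in $K$. A covered position is never a hole. In each column of $S$, move the covered cells to the top, keeping the other cells and the holes in their order. This gives a diagram $K^*\in\D$. In every column, $K$, $K^*$ and $\lambda(K)$ have the same number of cells.

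\begin{thm}[Aval]\label{basis}
The family
\begin{equation}
B=\big(R(\partial)\Delta_{K^*}\big)_{K\in\K,\ R\in\M(\lambda(K))}
\end{equation}
is a basis of $M^k_{i,j}(X)$.
\end{thm}

The members of $B$ do lie in $M^k_{i,j}(X)$, because $\Delta_{K^*}$ and $\Delta_{\lambda(K)}$ have the same $Y$-degree.

\begin{rem}\rm
Our rule for $K^*$ is that of the version \cite{aval2}. The wording in \cite{aval} keeps the original distances between the holes of a column, and read literally it does not always give a basis. For $\mu=(2,2,2)$, $(i,j)=(0,0)$ and $k=4$, it produces four quadratic forms in $x_1,x_2$.
\end{rem}

\subsection{Upper bound and cardinality}

\begin{prop}\label{ubx}
We have $\dim M^k_{i,j}(X)\le\sum_{K\in\K}n!/\lambda(K)!=\#B$.
\end{prop}

\begin{proof}
Regard each $\Delta_L$, $L\in\D$, as a polynomial in $Y$, and let $A\subset\Q[X]$ be the set of all their coefficients. These are homogeneous, and $M^k_{i,j}(X)=\Ld[A]$. By Lemma \ref{det} they are combinations of the products $\prod_r(1+x_r)^{p_r}$, where $(p_1,\dots,p_n)$ is the sequence of rows of a tableau of $\T$. Left-justifying the cells of such a tableau gives a diagram $K\in\K$, and each $K$ accounts for $n!/\lambda(K)!$ sequences. Proposition \ref{euler} gives the inequality, and (\ref{gp}) gives the equality.
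\end{proof}

\subsection{Independence}

The {\sl depth} of an empty position of a diagram is the number of cells above it in its column.

\begin{lem}\label{depth}
The multiset of the depths of the $k$ holes of $K^*$ determines $K$.
\end{lem}

\begin{proof}
For $q\ge j$, let $n_q$ be the number of cells of $K\cap S$ in column $q$. Then $n_q\ge n_{q+1}$, and column $q$ has $n_{q+1}$ covered cells. So the holes of $K^*$ in column $q$ have depths between $n_{q+1}$ and $n_q$.

We recover the columns from right to left. Suppose that the columns of $K$ and $K^*$ to the right of $q$ are known, and let $d_1\le d_2\le\cdots$ be the depths of the remaining holes. Say that column $q$ of $S$ has $l$ positions, of which $e$ are holes, so that $n_q=l-e$. These holes have depth at most $l-e$, and the holes further left have depth at least $l-e$. Hence the depths in column $q$ are $d_1,\dots,d_e$, and $d_t+t\le l$ holds exactly when $t\le e$. This determines $e$, and then column $q$ of $K^*$. The covered positions are known from column $q+1$ of $K$, so column $q$ of $K$ is determined as well.
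\end{proof}

For any diagram $L$ and $r\ge1$, let $\kappa_r(L)$ be the number of empty positions of depth at least $r$, and put $\kappa(L)=(\kappa_1(L),\kappa_2(L),\dots)$. When $L\in\D$ these positions are holes. By Lemma \ref{depth}, the sequences $\kappa(K^*)$ are therefore distinct.

Let $L^\downarrow$ be obtained from $L$ by replacing, in each nonempty column, the occupied rows $p_1<\dots<p_m$ by $0,\,p_1+1,\dots,p_{m-1}+1$. The lowest cell of the column now has no empty position below it, and for $a>1$ the $a$-th lowest has as many as the $(a-1)$-th lowest had before. Consequently
\begin{equation}\label{kappa}
\kappa(L^\downarrow)=(\kappa_2(L),\kappa_3(L),\dots).
\end{equation}
We write $h_e$ for the complete symmetric polynomial of degree $e$.

\begin{lem}\label{shift}
The polynomial $h_e(\partial X)\Delta_L$ is zero if $e>\kappa_1(L)$. It is a nonzero multiple of $\Delta_{L^\downarrow}$ if $e=\kappa_1(L)$.
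\end{lem}

\begin{proof}
Up to a nonzero constant, $\Delta_L$ is the determinant of the vectors $V_{p,q}=(x_r^py_r^q/p!)_r$, $(p,q)\in L$. The operator $\sum_et^eh_e(\partial X)=\prod_r(1-t\,\partial x_r)^{-1}$ acts row by row, and so replaces $V_{p,q}$ by $\sum_{0\le a\le p}t^{p-a}V_{a,q}$.

Go down each column of $L$. If $(p',q)$ is the next cell of $L$ below $(p,q)$, subtract $t^{p-p'}$ times its vector from that of $(p,q)$. If there is none, put $p'=-1$. The vector of $(p,q)$ becomes $\sum_{p'<a\le p}t^{p-a}V_{a,q}$, which has degree $p-p'-1$ in $t$ and leading coefficient $V_{p'+1,q}$. These degrees add up to $\kappa_1(L)$, and the leading coefficients are the vectors of $L^\downarrow$.
\end{proof}

\noindent{\it Proof of Theorem \ref{basis}.}
By Proposition \ref{ubx} it suffices to show that $B$ is independent. Suppose that $\sum_KQ_K(\partial)\Delta_{K^*}=0$, where $Q_K$ is a combination of the monomials of $\M(\lambda(K))$ and some $Q_K$ is nonzero. Among the $K$ with $Q_K\ne0$, choose the one for which $\kappa(K^*)=(e_1,e_2,\dots)$ is lexicographically greatest.

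Apply $h_{e_1}(\partial X)$, $h_{e_2}(\partial X),\dots$ in turn, up to the last nonzero $e_r$. By Lemma \ref{shift} and (\ref{kappa}), every other term is killed at the first index where its sequence differs from $\kappa(K^*)$. Meanwhile $K^*$ is turned into the diagram with the same column sizes and with $\kappa=0$, which is $\lambda(K)$. We are left with $Q_K(\partial)\Delta_{\lambda(K)}=0$, contrary to the choice of $\M(\lambda(K))$.
\hfill$\Box$

\end{document}
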